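# SEVERI VARIETIES ON SURFACES OF GENERAL TYPE BEYOND THE SMOOTH RANGE

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

By Severi's theorem, the irreducible plane curves of a given degree with $\delta$ nodes form a smooth family of codimension $\delta$, and their nodes can be smoothed independently. We ask how much of this survives, for large $\delta$, on a smooth surface $S$ with ample canonical class $K$. Let $D\equiv pK$, $p\in\mathbf Q$, and let $V_{D,\delta}\subset|D|$ be the scheme of irreducible curves with $\delta$ nodes and no other singularities. Since $\dim|D|\sim D^2/2$, the natural range of the problem is $\delta/D^2<1/2$.

Chiantini and Sernesi [CS, Theorem 2.2] proved that $V_{D,\delta}$ is smooth of codimension $\delta$ for $\delta<p(p-2)K^2/4$, which is half of this range. Their method was extended to other surfaces and singularities in [GLS], [F] and [Ke], without enlarging the range in the present situation. Indeed their bound is sharp for smoothness [CS, §4]. On a general surface of degree $d\ge5$ in $\mathbf P^3$, with plane class $H$, the scheme $V_{nH,\delta}$ has at least one reduced component of codimension $\delta$ whenever $n\ge d$ and $\delta\le\dim|nH|$ ([CC], [Ch]). For $\delta$ close to $\dim|nH|$ it may also have larger components [CC].

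We show that the other conclusions of Severi's theorem hold far beyond the smooth range, for all components and at every curve. Call $V_{D,\delta}$ *almost regular* if:

- it is empty, or a normal, locally factorial local complete intersection of pure codimension $\delta$ in $|D|$;
- for every curve in it, any subset of the nodes can be smoothed in $|D|$ while the others are preserved.

**Theorem 3.1.** *There is an absolute constant $c$ with the following property. Let $S\subset\mathbf P^3$ be a very general surface of degree $d\ge5$, let $n\ge cd^5$, and assume*
$$\delta\le\max\Big\{\frac{3d}{7},\ \frac{d-13}{2}\Big\}\,n^2 .$$
*Then $V_{nH,\delta}$ is almost regular, and its singular locus has codimension at least $nd/c$.*

The coefficient of $n^2$ is $d/4$ in [CS] and $d/2$ in $\dim|nH|$. So the theorem covers at least $6/7$ of the range, and a fraction tending to $1$ as $d$ grows. For arbitrary surfaces we find the optimal bound.

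**Theorem 2.1.** *There is an absolute constant $c$ with the following property. Let $K$ be ample, and assume that $S$ has no connected étale double cover. If $D\equiv pK$, $p\ge cK^2$ and $\delta<p^2K^2/3$, then $V_{D,\delta}$ is almost regular, and its singular locus has codimension at least $p/5$.*

The hypothesis on double covers is necessary, and the inequality on $\delta$ must be strict. One might expect that $1/3$ can be replaced by any number below $1/2$ when $S$ is simply connected. Example 4.3 shows that it cannot be raised at all. Nevertheless, on every $S$, the exceptions with $\delta\le\theta D^2$, $\theta<1/2$, come from finitely many covers with zero or negative definite ramification divisor (Theorem 2.2). Unlike [CS], these results require large degree. For fixed $d$, the part of the range not covered by Theorem 3.1 remains open.

Instead of Bogomolov instability we use an argument in the style of Halphen. A curve whose nodes impose dependent conditions lifts to a cover of $S$ of bounded complexity, and its intersection number with the ramification divisor bounds the codimension of such curves. The main task is to show that this number is large. Our use of the Hodge index theorem on covers goes back to Nori [N]. Covers appear as a source of special components of Severi varieties in [De] for K3 surfaces and in [CDGK] for Enriques surfaces.

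Section 1 collects preliminaries. Section 2 treats arbitrary surfaces with ample canonical class, section 3 treats surfaces in $\mathbf P^3$, and section 4 contains the examples. The ground field is $\mathbf C$. Constants implied by $O(\ )$ are absolute.

## 1. PRELIMINARIES

Throughout, $S$ is a smooth projective surface with $K$ ample, and $D\equiv pK$ with $p>1$. We use the following standard facts [BHPV]:

- $\chi(\mathcal O_S)\ge1$ and $p_g\le K^2/2+2$, so $\chi(\mathcal O_S)$ and $h^1(K)$ are $O(K^2)$;
- for $k\ge2$, $h^1(kK)=0$ and $h^0(kK)=\chi(\mathcal O_S)+\binom k2K^2$;
- for $k\ge5$, $kK$ is very ample.

Put $V=V_{D,\delta}$. Its expected dimension is
$$\rho=\dim|D|-\delta=\tfrac12(D^2-KD)-\delta+\chi(\mathcal O_S)-1 .$$
For $C\in V$ let $\nu:\tilde C\to S$ be the normalization map. The genus $g$ of $\tilde C$ satisfies $2g-2=D^2+KD-2\delta$.

Near $C$, the scheme $V$ is the fibre over $0$ of the map $\pi:(|D|,C)\to(\mathbf C^\delta,0)$ to the product of the deformation spaces of the nodes. The differential of $\pi$ is evaluation at the nodes. We call $C$ *defective* if its nodes do not impose independent conditions on $|D|$. The defective curves form a closed subset $V^{\rm def}$.

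**Lemma 1.1.** *If $V^{\rm def}$ is empty or has dimension at most $\rho-4$, then $V$ is almost regular, with singular locus $V^{\rm def}$.*

*Proof.* Every component of $V$ has dimension at least $\rho$, and $V$ is smooth of dimension $\rho$ outside $V^{\rm def}$. So $V$ is a local complete intersection of pure dimension $\rho$, singular exactly along $V^{\rm def}$. It is normal by Serre's criterion. Being regular in codimension 3, it is locally factorial [G, XI.3.14]. Finally $\pi$ is flat, hence open, which gives the independent smoothings. ∎

**Lemma 1.2.**

*(a) Let $L$ be a line bundle on a smooth curve of genus $g\ge1$, with $|L|$ birational onto its image. Then $h^0(L)\le2+(\deg L)^2/(2g)$.*

*(b) If $C\in V$ and $J\subset\mathcal O_S$ has finite colength $\ell$, then $J\mathcal O_{\tilde C}$ has colength at most $2\ell$.*

*(c) If $A,P,Q$ are nef classes on a smooth surface and $A^2>0$, then $A^2(PQ)\le2(AP)(AQ)$.*

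*Proof.* Castelnuovo's bound implies $g\le(\deg L)^2/(2(h^0(L)-2))$, which is (a). Part (b) holds because $C$ has at most two branches at each point, and they are smooth. For (c), apply the Hodge index theorem to $A$ and $(AQ)P+(AP)Q$. ∎

A *cover* is a generically finite morphism $f:X\to S$ of degree $m\ge2$, where $X$ is smooth, connected and projective, and $f$ contracts no $(-1)$-curve. It is determined by its function field. We write $R\sim K_X-f^*K$ for the ramification divisor and put $B=f_*R$. Since $B$ is the discriminant of $f_*\mathcal O_X$, it is divisible by 2 in $\operatorname{Pic}S$.

Every contracted curve $E$ satisfies $RE=K_XE\ge0$. Contracted divisors have negative square, so $B=0$ only if $R=0$, that is, only if $f$ is étale.

**Lemma 1.3.** *Let $R_i$ be a non-contracted component of $R$, with ramification index $e_i$ and image $B_i$ of geometric genus $\gamma_i$. Let $H$ be ample and $a\in\mathbf R$. If $2\gamma_i-2\ge(K-aH)B_i$, then*
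$$RR_i\ge-a\,(1-1/e_i)\,f^*H\cdot R_i .$$
*In particular $R+3f^*K$ is always nef.*

*Proof.* Adjunction and the Hurwitz formula give
$$(R+R_i)R_i=2p_a(R_i)-2-f^*K\cdot R_i\ge-a\,f^*H\cdot R_i .$$
Also $RR_i\ge(e_i-1)R_i^2$. Eliminate $R_i^2$. For the last assertion take $H=K$ and $a=3$. ∎

A *lifting* of $C\in V$ to $X$ is an irreducible curve $Y\not\subset R$ which $f$ maps birationally onto $C$.

## 2. SURFACES WITH AMPLE CANONICAL CLASS

We prove the following two results.

**Theorem 2.1.** *There is an absolute constant $c$ with the following property. Assume that $S$ has no connected étale double cover, that $p\ge cK^2$, and that $\delta<D^2/3$. Then $V$ is almost regular, and its singular locus has codimension at least $p/5$.*

**Theorem 2.2.** *Given $S$ and $0<\theta<1/2$, there are $\eta>0$ and finitely many covers $X_i\to S$ with the following properties.*

*(i) Each of them is étale, or the components of its ramification divisor have negative definite intersection matrix.*

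*(ii) Let $p\gg0$ and $\delta\le\theta D^2$. If $W\subset V^{\rm def}$ is irreducible and $\dim W>\rho-\eta p$, then the general curve of $W$ lifts to some $X_i$.*

The proofs rest on attaching a cover to each defective curve. A class $\alpha\in H^1(S,K)$ defines an extension
$$0\to\mathcal O_S(K)\to\mathcal F_\alpha\to\mathcal O_S\to0 .$$
The vectors mapping to $1$ form a bundle of affine lines $\mathbf A_\alpha\to S$.

**Lemma 2.3.** *If $C$ is defective, then for some $\alpha$ there is a section $s$ of $\nu^*\mathbf A_\alpha$ taking different values on the two branches of some node.*

*Proof.* Let $\mathcal T=\nu_*\nu^*\mathcal O_S(K)/\mathcal O_C(K)$, a sheaf supported at the nodes. By Serre duality, the composition of coboundaries
$$H^0(\mathcal T)\xrightarrow{\ \partial\ }H^1(\mathcal O_C(K))\to H^2(S,K-D)$$
is the transpose of the evaluation of $H^0(S,D)$ at the nodes. It therefore kills some $\lambda\ne0$, and $\partial\lambda=\alpha|_C$ for some $\alpha\in H^1(S,K)$.

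Take local sections $u_i$ of $\mathbf A_\alpha$. We may choose local liftings $\lambda_i$ of $\lambda$ to $\nu_*\nu^*\mathcal O_S(K)$ with $\lambda_i-\lambda_j=(u_i-u_j)|_C$. The sections $u_i-\lambda_i$ glue to the required $s$. ∎

**Proposition 2.4.** *Let $\mu\ge1$, $p\ge20\mu$ and $D^2-2\delta\ge D^2/\mu$. Let $W\subset V^{\rm def}$ be irreducible and locally closed. Then some curve of $W$ has a lifting $Y$ to a cover $X$ such that*
$$\dim W\le\rho-\min\{RY,\,KD\}+O(\mu^3K^2).\tag{1}$$
*The cover belongs to a bounded family depending only on $S$ and $\mu$.*

*Proof. Step 1: an equation for $s$.* Put $k=\lceil6\mu\rceil+1$, so that $p>2k+2$. Let $\Pi_\alpha$ be the space of sections of the pull-back of $kK$ to $\mathbf A_\alpha$ which have degree at most $k-2$ on the fibres. Filtering by degree, and using $h^1(jK)=0$ for $j\ge2$, we get
$$\dim\Pi_\alpha=\sum_{j=2}^kh^0(jK)\ge\binom{k+1}3K^2>2+k^2\mu K^2 .$$
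The pairs $(\alpha,\Phi)$ with $0\ne\Phi\in\Pi_\alpha$ form a variety $T$ of dimension $O(\mu^3K^2)$.

Let $C\in W$, and take $\alpha,s$ from Lemma 2.3. As $2g\ge D^2/\mu$, Lemma 1.2(a) gives $h^0(k\nu^*K)\le2+k^2\mu K^2$. Hence some nonzero $\Phi\in\Pi_\alpha$ vanishes on $s(\tilde C)$.

The leading coefficient of $\Phi$ is a nonzero section of $jK$ for some $j\le k$. It does not vanish on $C$, because $p>k$. So among $\Phi$ and its successive derivatives along the fibres there is one, $\Psi$, which vanishes on $s(\tilde C)$ while its derivative does not. The surface $\{\Psi=0\}$ is étale over $S$ at the general point of $s(\tilde C)$. Let $Z$ be its component through that point.

*Step 2: $Z\to S$ is not birational.* Otherwise $Z$ is the closure of the graph of a rational section $\sigma$ of $\mathbf A_\alpha$. Let $P$ be its polar divisor. By Gauss's lemma, $P$ is contained in the divisor of the leading coefficient. Thus $KP\le kK^2$ and $C\not\subset P$, and the Hodge index theorem gives $P^2\le k\,KP$.

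Regard $\sigma$ as a section of $\mathcal F_\alpha(P)$ with isolated zeros. The ideal $J$ of its zero scheme has colength $c_2(\mathcal F_\alpha(P))=P(P+K)$. Since $\nu^*\sigma=s$ is a nowhere vanishing regular section of $\nu^*\mathcal F_\alpha$, we have $J\mathcal O_{\tilde C}=\mathcal O_{\tilde C}(-\nu^*P)$. By Lemma 1.2(b),
$$p\,KP=CP\le2P(P+K)\le(2k+2)KP .$$
So $P=0$ and $s$ comes from a section over $S$. This contradicts the choice of $s$.

Hence the function field of $Z$ defines a cover to which $C$ lifts. Each point of $T$ gives finitely many such covers, so they form a bounded family.

*Step 3: counting parameters.* Consider the pairs $(C,(\alpha,\Phi))\in W\times T$ such that $\Phi$ vanishes on a section $s$ as in Lemma 2.3. They form a constructible set mapping onto $W$. Some fibre over $T$ therefore has dimension at least $\dim W-\dim T$. So a single cover $X$ carries a family of liftings of curves of $W$ of at least this dimension.

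Let $Y$ be general in that family, with normalization map $\tilde\nu:\tilde C\to X$. This is an immersion, with normal bundle $N=\omega_{\tilde C}(-\nu^*K-\tilde\nu^*R)$. Thus
$$\dim W\le\dim T+h^0(N).$$
Choose an effective divisor $\Delta\le\tilde\nu^*R$ of degree $\min\{RY,KD\}$. Riemann–Roch gives
$$h^0(N)\le h^0(\omega_{\tilde C}(-\nu^*K-\Delta))\le\rho-\deg\Delta+h^0(\nu^*K+\Delta).$$
By Lemma 1.2(a), the last term is at most $h^0(6\nu^*K+\Delta)\le2+49\mu K^2$. ∎

We now bound $RY$ from below.

**Lemma 2.5.** *Let $Y$ be a lifting of $C\in V$ to a cover of degree $m$, and put $r=RY$.*

*(a) $Y^2\ge D^2-2\delta-r$.*

*(b) Let $H$ be an ample class proportional to $K$. If $\epsilon>0$ and $R+\epsilon f^*H$ is nef, then*
$$\Big(1+\frac r{\epsilon\,HD}\Big)^2\ge\Big(m+\frac{HB}{\epsilon H^2}\Big)\frac{Y^2}{D^2}.$$

*(c) If $m=2$, then $r\ge\frac12BD-2B^2-6KB$.*

*Proof.* (a) By adjunction, $Y^2\ge2g-2-K_XY$.

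(b) The class $A=f^*H+R/\epsilon$ is nef, so $A^2\ge A\cdot f^*H=mH^2+HB/\epsilon$. Now use $AY=HD+r/\epsilon$, the Hodge inequality $(AY)^2\ge A^2Y^2$, and $(HD)^2=H^2D^2$.

(c) The curve $B$ is reduced and does not contain $C$. Let $\beta(x,y)$ be a local equation of $B$, so that $\beta=z^2$ on $X$. Let $J=(\beta,\beta_x,\beta_y)$, and let $j$ be the Jacobian of $f$. Wedging $d\beta=2z\,dz$ with $dx$ and $dy$ shows that $jJ\subset(z)$. So at each point of $\tilde C$,
$$\operatorname{ord}j+\operatorname{ord}J\ge\tfrac12\operatorname{ord}\beta .$$
The colength of $J$ is at most the total Milnor number of $B$, hence at most twice its total delta invariant. As $B$ has at most $KB$ components, this is at most $B^2+3KB$. Sum over $\tilde C$ and apply Lemma 1.2(b). ∎

*Proof of Theorem 2.1.* Apply Proposition 2.4 with $\mu=3$. By (1) and Lemma 1.1, it suffices to show that every lifting has $r\ge p/4$. Suppose $r<p/4$.

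If $f$ is étale, Lemma 2.5 gives $1\ge mY^2/D^2>m/3$. So $m=2$, which is excluded. Hence $B\ne0$, and $KB\ge2$ because $B$ is divisible by 2.

Put $x=1/K^2\le1$. Lemmas 1.3 and 2.5, with $H=K$ and $\epsilon=3$, give
$$\Big(1+\frac x{12}\Big)^2\ge\Big(m+\frac{x\,KB}3\Big)\Big(\frac13-\frac x{4p}\Big).$$
The left side is less than $1+x/5$. If $m\ge3$, the right side exceeds $1+x/5$, since $p\ge60$. So $m=2$.

The same inequality now gives $KB\le5K^2$, whence $B^2\le25K^2$. By Lemma 2.5(c), $r\ge p-80K^2$. For $c$ large this is a contradiction. ∎

*Proof of Theorem 2.2.* Put $\mu=1/(1-2\theta)$. By resolution over generic points and noetherian induction, the covers of Proposition 2.4 are fibres of finitely many smooth families $\mathcal X\to T'$. We may assume that each $T'$ is smooth, affine and irreducible, and that the components $\mathcal R_i$ of the ramification divisor $\mathcal R$ of $\mathcal X\to S\times T'$ are flat with distinct integral fibres. The numbers $R_iR_j$ and $f^*K\cdot R_i$ are then constant in each family.

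*Case 1: $R\neq0$ and the matrix $(R_iR_j)$ is not negative definite.* Its off-diagonal entries are nonnegative. So the Perron–Frobenius theorem gives a nonzero effective nef $\mathbf R$-divisor $P\le R$, with coefficients depending only on the family. The number $a=P\cdot f^*K$ is positive by the Hodge index theorem.

Let $Y$ be a lifting with $RY\le KD$. Then $Y^2\ge D^2/(2\mu)$ by Lemma 2.5(a), so $Y$ is nef. Lemma 1.2(c) gives
$$RY\ge PY\ge\frac{aY^2}{2KD}\ge\frac{ap}{4\mu}.$$
For these covers, (1) gives $\dim W\le\rho-\eta p$ when $\eta$ is small and $p$ is large.

*Case 2: $R=0$ or the matrix is negative definite.* We claim that the branch curve is constant in the family. If not, some vector field $\partial$ on $T'$ is not tangent to a component $\mathcal B_1\subset S\times T'$ of the branch divisor. Let $\mathcal R_1$ lie over $\mathcal B_1$, with ramification index $e\ge2$.

For $L$ sufficiently ample on $S$, the pull-back of $L$ to $\mathcal X$ has a section $\sigma$ vanishing to order exactly 1 along $\mathcal R_1$. Since $\mathcal X\setminus\mathcal R$ is étale over $S\times T'$, the field $\partial$ acts on sections of this bundle over $\mathcal X\setminus\mathcal R$. At the general point of $\mathcal R_1$ the map has the form $y=w^e$, with $\partial y$ a unit. So $\partial$ lowers every nonzero order by exactly $e$, and $\partial^j\sigma$ has order $1-je$.

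On a very general fibre $X$ we thus obtain sections of $f^*L$ on $X\setminus R$ with unbounded pole orders. But the polar divisor $P$ of such a section satisfies $(f^*L+P)P\ge0$, which bounds $P$ by negative definiteness. This proves the claim.

As $\pi_1(S\setminus B)$ is finitely generated, Case 2 yields finitely many covers $X_i$. The curves lifting to them form a constructible subset of $V$. If this subset is not dense in $W$, remove its closure from $W$ and apply Proposition 2.4. The resulting cover falls under Case 1, so $\dim W\le\rho-\eta p$. ∎

## 3. VERY GENERAL SURFACES IN $\mathbf P^3$

Let $S=\{F=0\}\subset\mathbf P^3$ be very general of degree $d\ge5$. Then $S$ is simply connected, $K=(d-4)H$ and $\operatorname{Pic}S=\mathbf ZH$.

**Theorem 3.1.** *There is an absolute constant $c$ such that, if $n\ge cd^5$ and $\delta\le\max\{3d/7,(d-13)/2\}\,n^2$, then $V_{nH,\delta}$ is almost regular, and its singular locus has codimension at least $nd/c$.*

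To use Lemma 1.3 we need lower bounds for the genera of branch curves. Improving a result of Xu [X], Coskun and Riedl [CR] proved that an integral curve in $|bH|$ of geometric genus $\gamma$ satisfies
$$2\gamma-2\ge(d-5+1/d)\,bd.\tag{2}$$
For small $b$ we need a positive normal sheaf. The following auxiliary lemma starts, as [X] does, from the fact that the curve deforms with the surface.

**Lemma 3.2.** *If $12b\le d-65$, an integral curve $B\in|bH|$ of geometric genus $\gamma$ satisfies $2\gamma-2\ge(d-4+\frac16)\,bd$.*

*Proof.* Write $B=\{F=G=0\}$, and let $\Gamma\to\mathbf P^3$ be its normalization map. Let $E$ be the normal sheaf of this map modulo torsion. The kernel $N$ of the surjection $dF:E\to\mathcal O_\Gamma(d)$ satisfies
$$\deg N\le2\gamma-2-(d-4)bd .$$

Let $A$ and $Q$ be the kernel and the image of $dG:E\to\mathcal O_\Gamma(b)$, and put $q=\deg Q$. As a quotient of the pull-back of $T_{\mathbf P^3}(-1)$, the line bundle $Q(-1)$ is globally generated. So $|Q|$ is birational and $bd\le q\le b^2d$.

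Since $B$ is reduced, $dF|_A\neq0$. If $\Delta$ is its zero divisor, then $\deg N=q-\deg\Delta$. It therefore suffices to prove $\deg\Delta\le\frac56q$. Let $Z\subset S$ be the scheme-theoretic image of $\Delta$, with length $z$ and Hilbert function $h$.

*Step 1: a bound for $h(d)$.* As $S$ is very general, for each form $P$ of degree $d$ the map $\Gamma\to S$ deforms to first order into $\{F-\varepsilon P=0\}$. This gives $v_P\in H^0(E)$ with $dF(v_P)=P$, and we may choose $v_P$ linear in $P$. If $dG(v_P)=0$, then $v_P$ is a section of $A$, so $P$ vanishes on $Z$. Hence $h(d)\le h^0(Q)$. Using Lemma 1.2(a), (2) and $q\ge bd$, we get
$$h(d)\le2+\frac{q^2}{(d-5)bd}\le\frac{(b+2)\,q^2}{(d-5)\,b^2d}.\tag{3}$$

*Step 2: a bound for $z$.* By (3),
$$h(3b)\le h(d)\le2b^2(b+2)<\binom{3b+3}3-\binom{2b+3}3 .$$
So some form of degree $3b<d$ vanishes on $Z$ and is not divisible by $G$. Thus $Z$ lies in a finite complete intersection of type $(d,b,3b)$, and $z=h(d+4b)$.

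The ratio $h(j)/\binom{j+3}3$ is nonincreasing. To see this, pass to an initial ideal and count the pairs $(x^\beta,x^\beta/x_i)$ of standard monomials with weight $\beta_i$. This gives $(j+1)h(j+1)\le(j+4)h(j)$. Therefore
$$z\le(1+4b/d)^3h(d)\le\tfrac{12}5h(d).$$
Since $d-5\ge12(b+5)$, (3) yields $z\le\frac{b+2}{5(b+5)}\cdot\frac{q^2}{b^2d}$. In particular,
$$z\le q/5,\qquad 2z\cdot b(b+1)d\le\tfrac25q^2.\tag{4}$$

*Step 3: a bound for $\deg\Delta$.* Principalize $\mathcal I_Z\subset\mathcal O_S$ by blowing up points. Let $k_i\ge1$ be the orders of its successive weak transforms at the centres, and $m_i$ the multiplicities there of the strict transforms of $B$. Then $\deg\Delta\le\sum k_im_i$.

By the Hoskin–Deligne formula [HS, §14.5], the integral closure of $\mathcal I_Z$ has colength $\sum k_i(k_i+1)/2$. Hence $\sum k_i\le z$ and $\sum k_i^2\le2z$. By (2),
$$\sum m_i(m_i-1)\le2p_a(B)-2\gamma\le b(b+1)d .$$
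Now $m_i\le1+\sqrt{m_i(m_i-1)}$. The Cauchy–Schwarz inequality and (4) give
$$\deg\Delta\le z+\sqrt{2z\cdot b(b+1)d}\le\Big(\tfrac15+\sqrt{\tfrac25}\,\Big)q<\tfrac56q .\qquad∎$$

*Proof of Theorem 3.1.* Put $D=nH$ and $\mu=\max\{7,d/13\}$. The hypothesis on $\delta$ says that $D^2-2\delta\ge D^2/\mu$. Proposition 2.4 applies, with error term $O(d^6)$ and with $KD\ge nd$. By Lemma 1.1, it suffices to show that every lifting to every cover has
$$x:=\frac{RY}{nd}>\frac1{2000}.$$
Suppose that $x\le1/2000$. Lemma 2.5(a) gives $Y^2/D^2\ge(1-x)/\mu$, so $Y$ is nef.

Since $S$ is simply connected, $B\in|bH|$ with $b\ge2$ even. Call a component $B_i\in|b_iH|$ of $B$ *small* if $12b_i\le d-65$, and *large* otherwise.

*Case 1: all components are small.* By Lemmas 3.2 and 1.3, every component of $R$, contracted or not, satisfies $RR_i\ge\frac1{12}f^*H\cdot R_i$. So $R$ is nef and $R^2\ge\frac1{12}R\cdot f^*H>0$. Lemma 1.2(c), applied to $R$, $f^*H$ and $Y$, gives $x\ge1/24$. This is a contradiction.

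*Case 2: some component is large.* Let $e$ be the largest ramification index over a large component, attained over $B_1$. Put
$$\epsilon=(1-1/e)(1-1/d)\ge2/5 .$$
By (2) and Lemmas 3.2 and 1.3, $R+\epsilon f^*H$ is nef. Lemma 2.5(b) gives
$$m+\frac d{d-1}\cdot\frac{eb}{e-1}\le\frac{(1+5x/2)^2}{1-x}\,\mu<\frac{211}{210}\,\mu.\tag{5}$$
There are three possibilities.

(i) *$m=2$.* Then $e=2$, and (5) gives $b\le\mu\le2d$. By Lemma 2.5(c),
$$RY\ge bd\,(n/2-2b-6d)\ge nd/2,$$
a contradiction.

(ii) *$m\ge3$ and $d\ge92$.* We have $b\ge(e-1)b_1$ and $12b_1\ge d-64$. So the left side of (5) is at least
$$3+2b_1\ge\frac{d-46}6\ge\frac d{12}=\frac{13}{12}\mu,$$
a contradiction.

(iii) *$m\ge3$ and $d\le91$.* Here $\mu=7$. Put $u=eb/(e-1)$. If $b\ge4$, or if $b=e=2$, then $u\ge4$. The only other case is $b=2$, $e=3$, where $u=3$ and $B=2B_1$ with $B_1\in|H|$.

In that case $m\ge4$. Indeed, the monodromy group is generated by 3-cycles because $S$ is simply connected. If $m=3$, the cover would be cyclic and branched exactly along $B_1$, so $H$ would be divisible by 3.

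Thus $u\ge3$ and $m+u\ge7$ in all cases. The left side of (5) is at least $7+3/90=\frac{211}{210}\cdot7$, a contradiction. ∎

**Remark 3.3.** We do not know whether, for fixed $d$, the coefficient in Theorem 3.1 can be replaced by any number below $d/2$. By Theorem 2.2 this is so for $n\gg0$, with a codimension still linear in $n$, if $S$ has no cover with negative definite ramification divisor.

## 4. EXAMPLES AND SHARPNESS

All the examples come from one construction. Let $X$ be a normal projective surface with an ample line bundle $M$, and let $U\subset X$ be a smooth open subset with finite complement. Let $f:U\to S$ be quasi-finite, with nowhere zero differential and ramification divisor $R$.

**Lemma 4.1.** *For $t\gg0$, a general $Y\in|tM|$ is smooth, lies in $U$, and maps birationally onto a nodal curve $C$ with $2\delta=C^2-Y^2-RY$. If $C\equiv pK$ with $p>1$, these curves fill a subset of $V_{C,\delta}$ of dimension*
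$$\rho-RY+\chi(\mathcal O_X)-\chi(\mathcal O_S).$$

*Proof.* For $t\gg0$, subschemes of length at most 4 impose independent conditions on $|tM|$. Consider the following configurations:

- tangent directions killed by $df$: at most 1 parameter, 2 conditions;
- triples of points in one fibre: at most 2 parameters, 3 conditions;
- tangent directions at two points of a fibre with the same image: at most 3 parameters, 4 conditions.

A general $Y$ contains none of these, and contains only finitely many pairs of points with the same image. So $C$ is nodal with normalization $Y$, and adjunction gives $\delta$. The map $Y\mapsto C$ is finite-to-one, and $\dim|Y|=\chi(\mathcal O_X)-1+\chi(\mathcal O_Y(Y))$ gives the dimension. ∎

**Example 4.2.** Let $f:X\to S$ be étale of degree $m$, and take $M=K_X$. Then $C\in|mtK|$ and $\delta=\frac12(1-\frac1m)C^2$, and the family has dimension
$$\rho+(m-1)\chi(\mathcal O_S)>\rho .$$
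With $m=2$, the conclusion of Theorem 2.1 fails on every $S$ having an étale double cover. With $m=3$, it fails at $\delta=D^2/3$ whenever $\pi_1(S)=\mathbf Z/3$, for instance on a free quotient of a complete intersection of large degree.

**Example 4.3.** *For every $\theta>1/3$ there is a simply connected surface with ample $K$ on which, for infinitely many $p$, some $V_{D,\delta}$ with $D\equiv pK$ and $\delta\le\theta D^2$ has a component of dimension greater than $\rho$.*

Let $u:A'\to A$ be an isogeny of degree 3 between abelian surfaces. Let $X_0$ and $S_0$ be the Kummer surfaces of $A'$ and $A$, and let $E'$ and $E$ be the sums of their sixteen exceptional curves. The induced map $\varphi:X_0\dashrightarrow S_0$ is defined and étale on the complement $U_0$ of the 16 points coming from $u^{-1}(A[2])\setminus A'[2]$. On the blow-up $\hat X_0$ of these points, $\varphi$ is a finite morphism.

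Let $\Lambda$ and $\Lambda'$ be the pull-backs to $S_0$ and $X_0$ of an ample class on $A/\pm1$. For $k\gg0$, the classes
$$M_0=k\Lambda'-E',\qquad H_0=\varphi_*M_0=3k\Lambda-E$$
are ample, with $M_0^2=3k^2\Lambda^2-32$ and $H_0^2=9k^2\Lambda^2-32$.

Let $S\to S_0$ be the double cover branched along a general member of $|2aH_0|$, with $a\gg0$. It is simply connected by the Lefschetz theorem for cyclic covers. Its canonical class is the pull-back of $aH_0$, so it is ample.

Put $U=U_0\times_{S_0}S$, which is étale over $S$. Let $X$ be the normalization of $X_0$ in $\mathbf C(U)$, and let $M$ be the pull-back of $M_0$. Lemma 4.1 gives curves $C\equiv(t/a)K$ with
$$\frac\delta{C^2}=\frac12\Big(1-\frac{M_0^2}{H_0^2}\Big),$$
and this tends to $1/3$ as $k\to\infty$. The double cover $\hat X=\hat X_0\times_{S_0}S$ of $\hat X_0$ is a resolution of $X$. Hence
$$\chi(\mathcal O_X)\ge\chi(\mathcal O_{\hat X})\ge4+\tfrac32a^2H_0^2>4+\tfrac12a^2H_0^2=\chi(\mathcal O_S).$$
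So the family has dimension greater than $\rho$.

**Example 4.4.** *The codimension in Theorem 3.1 has the right order.* Let $f:X\to S\subset\mathbf P^3$ be the double cover branched along a smooth quadric section, and take $M=f^*H$ and $n=2t$. Then $RY=nd$ and $\delta=nd(n-2)/4$. For $d=5$ these are the curves of [CS, Example 4.1].

For $t\gg0$,
$$h^0(\nu^*K)\ge h^0(X,f^*K)>p_g(S)=h^0(\mathcal O_C(K)).$$
So the map $\partial$ in the proof of Lemma 2.3 has a kernel, and $C$ is defective. Since $\chi(\mathcal O_X)>\chi(\mathcal O_S)$, Lemma 4.1 shows that the singular locus of $V_{nH,\delta}$ is nonempty, of codimension less than $nd$.

## REFERENCES

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[Ch] X. Chen, Some remarks on the Severi varieties of surfaces in $\mathbf P^3$, *Int. J. Math. Math. Sci.* 26 (2001).

[CC] L. Chiantini, C. Ciliberto, On the Severi varieties of surfaces in $\mathbf P^3$, *J. Algebraic Geom.* 8 (1999).

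[CS] L. Chiantini, E. Sernesi, Nodal curves on surfaces of general type, *Math. Ann.* 307 (1997).

[CDGK] C. Ciliberto, T. Dedieu, C. Galati, A. L. Knutsen, A note on Severi varieties of nodal curves on Enriques surfaces, arXiv:1811.06435.

[CR] I. Coskun, E. Riedl, Algebraic hyperbolicity of the very general quintic surface in $\mathbf P^3$, *Adv. Math.* 350 (2019).

[De] T. Dedieu, Severi varieties and self rational maps of K3 surfaces, *Internat. J. Math.* 20 (2009).

[F] F. Flamini, Some results of regularity for Severi varieties of projective surfaces, arXiv:math/0004130.

[G] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux* (SGA 2), North-Holland, 1968.

[GLS] G.-M. Greuel, C. Lossen, E. Shustin, New asymptotics in the geometry of equisingular families of curves, *Internat. Math. Res. Notices* (1997).

[HS] C. Huneke, I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge Univ. Press, 2006.

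[Ke] T. Keilen, Smoothness of equisingular families of curves, arXiv:math/0308247.

[N] M. V. Nori, Zariski's conjecture and related problems, *Ann. Sci. École Norm. Sup.* 16 (1983).

[X] G. Xu, Subvarieties of general hypersurfaces in projective space, *J. Differential Geom.* 39 (1994).
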